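\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\Huge Spacing of Energy Levels\\[6pt] for Nonlinear Disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} {\bf Abstract} \end{center}

Bauke and Mertens conjectured that the energy levels of a discrete system with real-valued disorder behave locally like independent random variables wherever the levels are exponentially dense. This is the local random energy model (REM) conjecture. The existing proofs concern energies which are sums of independent random couplings.

We prove the conjecture, in unfolded form, for energies which are arbitrary smooth functions of the disorder. Apart from polynomial bounds, the only structural assumption is that different configurations have separated gradients. The reference energy is sampled from a Gibbs measure, and spacings are measured against the smoothed density of levels. The leading example is the Euclidean travelling salesman problem.

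\medskip\noindent{\bf Theorem.} {\it Place $n$ cities independently and uniformly in the unit square, and fix $\epsilon>0$. At every inverse temperature $0\le\beta\le n^{1-\epsilon}$, the tour lengths near a typical length, in units of their local mean spacing, converge to a Poisson process.}

\medskip\noindent This range runs from uniformly random tours to tours within a factor $1+o(1)$ of the optimum. The result also applies to the Hopfield model with Gaussian patterns, at every load and temperature.

%***************************************************************
\section{Introduction}
%***************************************************************

Choose $n$ random points in a square and list the lengths of all $(n-1)!/2$ tours through them in increasing order. How are the spacings in this list distributed, and how are the tours at neighbouring positions related? The same questions can be asked of any finite family of energies $H_\sigma(X)$ which depend on a random vector $X$.

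If the energies were independent, the spacings would be exponential and neighbouring configurations would be unrelated. In fact the tour lengths are all functions of just $2n$ numbers. Bauke and Mertens \cite{BM} conjectured that the independent picture is nevertheless locally correct for all systems with real-valued disorder, in those parts of the spectrum where the spacing is exponentially small.

We prove both predictions by the method of moments, without assuming any formula for $H_\sigma$. The moments are never evaluated directly. Instead we show that they agree with the moments at a much coarser scale, where a law of large numbers holds.

%***************************************************************
\subsection{Statement of the Main Theorem}

For each $n$ we are given a finite set $S$ of configurations, a random vector $X\in\RR^d$ with density $p$, and measurable functions $H_\sigma:\RR^d\to\RR$, $\sigma\in S$. We are also given numbers $D\ge d$ and $M$ such that, as $n\to\infty$,
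\begin{equation}\label{growth}
D\to\infty,\qquad \frac{\log M}{(\log D)^C}\to\infty\quad\mbox{for every }C.
\end{equation}
In applications $D$ is a power of $n$ and $M=\exp(n^c)$.

The part of the spectrum to be examined is selected by a $D$-Lipschitz function $\phi:\RR\to\RR$, through the Gibbs weights
\[
w_\sigma(X)=\frac{e^{-\phi(H_\sigma(X))}}{\mathcal Z(X)},\qquad \sum_\sigma w_\sigma=1 .
\]
The choice $\phi=0$ gives the uniform measure, and $\phi(x)=\beta x$ gives inverse temperature $\beta$. Call a point of $\RR^d$ {\it good} if the following hold throughout the ball of radius $1/D$ around it:
\begin{itemize}
\item[(H1)] $p>0$, and $\log p$ is $D$-Lipschitz.
\item[(H2)] Each $H_\sigma$ is $C^2$, and $|H_\sigma|$, $|\nabla H_\sigma|$, $\|\nabla^2H_\sigma\|$ are at most $D$.
\item[(H3)] $|\nabla H_\sigma-\nabla H_\tau|\ge 1/D$ whenever $\sigma\ne\tau$.
\item[(H4)] $w_\sigma\le 1/M$ for all $\sigma$.
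\end{itemize}

Let $\psi_t(y)=t^{-1}(1-|y|/t)_+$ and $h=M^{-1/5}$. Given $X$, draw $\sigma$ from the weights $w_\sigma$, and let the {\it reference energy} $x$ be $H_\sigma(X)$ plus an independent variable with density $\psi_h$. Write
\[
Y=(X,x),\qquad G_\sigma(Y)=H_\sigma(X)-x,
\]
\[
\rho(Y)=\sum_\sigma\psi_h(G_\sigma(Y)),\qquad \nu_Y(\sigma)=\frac{\psi_h(G_\sigma(Y))}{\rho(Y)} .
\]
Thus $\rho$ is the smoothed density of levels at $x$, and $\nu_Y$ is the microcanonical measure at that energy.

\begin{thm}[Main Theorem]\label{main}
Suppose that $\Pr(X\mbox{ is good})\to1$. Then as $n\to\infty$:
\begin{itemize}
\item[(a)] The point process $\sum_\sigma\delta_{\rho(Y)G_\sigma(Y)}$ converges in distribution to the Poisson process of intensity one on $\RR$.
\item[(b)] Fix $k$, and let $\tau_1,\dots,\tau_k$ be the configurations of the first $k$ levels above $x$. For any deterministic functions $f=f_n:S^k\to[0,1]$,
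\[
E f(\tau_1,\dots,\tau_k)-E\int f\,d\nu_Y^{\otimes k}\to0 .
\]
\end{itemize}
\end{thm}

Part (b) says that configurations with adjacent energies look like independent samples at that energy. Some form of (H3) is needed, since otherwise every level could be duplicated. Condition (H4) expresses the density of the spectrum. It would not suffice to have $M$ comparable to $D$, as the progression $H_\sigma=\sigma X$, $1\le\sigma\le n$, shows.

We verify the hypotheses in two cases.

\begin{thm}[Main Theorem, travelling salesman version]\label{tsp}
Let $X$ consist of $n$ independent uniform points of $[0,1]^2$. Let $S$ be the set of undirected tours, and $H_\sigma$ the Euclidean length of $\sigma$. Fix $0<\epsilon<\frac12$, and let $\phi$ be $n^{1-\epsilon}$-Lipschitz. Then {\rm(a)} and {\rm(b)} hold with $M=\exp(n^{\epsilon/2})$. If $\phi=0$, then with probability tending to one no two of $\tau_1,\dots,\tau_k$ share more than $n^\epsilon$ edges.
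\end{thm}

For $\phi(x)=n^{1-\epsilon}x$, the mean length of the sampled tour exceeds the optimum by at most $n^{\epsilon-1}\log|S|=o(\sqrt n)$. The optimum has order $\sqrt n$ \cite{BHH}, so the theorem reaches asymptotically optimal tours.

\begin{thm}[Main Theorem, Hopfield version]\label{hop}
Fix $\alpha>0$ and $\beta\in\RR$. Let $X$ be an $\lceil\alpha n\rceil\times n$ matrix of independent standard Gaussians. Let $S=\{\pm1\}^n/\pm$, $H_\sigma=-|X\sigma|^2/2n$ and $\phi(x)=\beta x$. Then {\rm(a)} and {\rm(b)} hold with $M=e^{cn}$, for some $c=c(\alpha,\beta)>0$.
\end{thm}

Two features of these statements should be kept in mind. The reference energy is random, and we claim nothing at a single prescribed energy. Also, the unit of spacing $1/\rho$ depends on the sample. With the classical deterministic normalization, the conjecture is known to fail at extensive energies \cite{BCMN2}.

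%***************************************************************
\subsection{Overall Strategy}

We use the scales
\[
\gamma=M^{-1/10},\qquad h=\gamma^2,\qquad \eta=\gamma^4,\qquad \ell=\eta\,D^{-\log D}.
\]
The letter $C$ denotes a constant, and $P$ a quantity bounded by $D^C$. Both may change from line to line and may depend on fixed data, such as the length of a tuple. We always take $n$ large. By \eqref{growth},
\begin{equation}\label{scales}
P\ell/\eta\to0,\qquad P\eta/\ell\le\gamma^{-o(1)} .
\end{equation}

Let $\pi$ denote the law of $Y$, and also its density. We will replace $\pi$ by a mixture of uniform measures on balls $B(Y_0,\eta)\subset\RR^{d+1}$. Given the centre $Y_0=(X_0,x_0)$ of a ball, put
\[
v_\sigma=\nabla G_\sigma(Y_0)=(\nabla H_\sigma(X_0),-1),\qquad a=\frac1{4D}.
\]
For a tuple $T=(\sigma_1,\dots,\sigma_m)$ write $G_T=(G_{\sigma_1},\dots,G_{\sigma_m})$, and let $\spn T$ be the span of the $v_{\sigma_i}$. Call $T$ {\it regular} if each $v_{\sigma_i}$ is at distance at least $a$ from the span of its predecessors. A configuration $\tau\notin T$ is a {\it partner} of $T$ if $\dist(v_\tau,\spn T)<a$.

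Fix a bounded interval $I$ and put $\rho_0=\rho(Y_0)$. We say that $\sigma$ is {\it in the window} if $\rho_0G_\sigma(Y)\in I$. Let $Z$ be the number of configurations in the window, and $Z_m$ the number of regular $m$-tuples of them. Let $Z_m^*$ count those regular $m$-tuples in the window which also have a partner in the window.

\begin{thm}[Moment Theorem]\label{mom}
Under the hypothesis of Theorem~\ref{main}, fix $k$ and functions $f$ as in part {\rm(b)}. There are sets $\cG\subset\RR^{d+1}$ with $\pi(\cG)\to1$ for which the following hold. Here $Y$ is uniform on $B(Y_0,\eta)$.
\begin{itemize}
\item[(i)] If $Y_0$ has law $\pi$, then the law of $Y$ is within $o(1)$ of $\pi$ in total variation. For $Y_0\in\cG$ we have $\rho(Y)/\rho_0\to1$ uniformly.
\item[(ii)] Fix $m\ge1$ and a Borel function $g:\RR^m\to[0,1]$ supported in $I^m$. Let $F=\bar F=1$; or else let $m\ge k$, $F(T)=f(\sigma_1,\dots,\sigma_k)$ and $\bar F=\int f\,d\nu_{Y_0}^{\otimes k}$. Uniformly in $Y_0\in\cG$,
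\[
E\sum_{T\in S^m\ \mathrm{regular}}F(T)\,g(\rho_0G_T(Y))=\bar F\int g+o(1).
\]
\item[(iii)] For each $m\ge1$, $E Z_m^*\to0$ uniformly in $Y_0\in\cG$.
\end{itemize}
\end{thm}

Most of the paper is devoted to this theorem. We first explain why it is enough.

%***************************************************************
\subsection{Deduction of the Main Theorem from the Moment Theorem}

By (i) we may work on a single ball with $Y_0\in\cG$, and use $\rho_0$ in place of $\rho(Y)$. Fix $J$, and let $\mathcal E$ be the event that $Z_1^*=\dots=Z_J^*=0$. By (iii), $\Pr(\mathcal E)\to1$. On $\mathcal E$, every tuple of at most $J$ distinct configurations in the window is regular.

A regular tuple with no partner in the window can be extended by any other configuration in the window. So $Z_{m+1}\ge(Z_m-Z_m^*)(Z-m)$, and for every $R>0$,
\[
E(Z_m;\mathcal E^c)\le(R+m)^m\Pr(\mathcal E^c)+EZ_m^*+R^{-1}EZ_{m+1}.
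\]
By (ii), $EZ_{m+1}$ is bounded. Letting $n\to\infty$ and then $R\to\infty$ gives $E(Z_m;\mathcal E^c)\to0$. Hence, for $m\le J$, (ii) remains true if we restrict to $\mathcal E$ and sum over all tuples with distinct entries.

When $Z\ge m$, the partial sums of $\sum_j(-1)^j\binom{Z-m}{j}$ alternately bound $1_{\{Z=m\}}$ from above and below. Multiply by $\sum_TF(T)g(\rho_0G_T)$, summed over $m$-tuples with distinct entries. The $j$th term becomes $(-1)^j/j!$ times a sum over $(m+j)$-tuples, to which (ii) applies. Letting $J\to\infty$ after $n\to\infty$, we obtain
\begin{equation}\label{jan}
E\Big(1_{\{Z=m\}}\sum_{T}F(T)\,g(\rho_0G_T)\Big)=\bar F\,e^{-|I|}\int g+o(1).
\end{equation}
The same argument gives $\Pr(Z=0)\to e^{-|I|}$.

With $F=1$, the right side of \eqref{jan} describes the Poisson process on $I$, which proves (a). For (b), take $I=[0,L]$ and let $g$ be the indicator of $0<y_1<\dots<y_m\le L$. Sum \eqref{jan} over $k\le m\le m_0$, and let first $m_0$ and then $L$ tend to infinity. This gives $Ef(\tau_1,\dots,\tau_k)=\bar F+o(1)$. Averaging over $Y_0$ completes the proof. \qed

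%***************************************************************
\subsection{Outline of Paper}

Section~\ref{secdens} shows that the joint density of a regular tuple of levels is almost constant near the origin. Section~\ref{secsmooth} proves a law of large numbers at scales between $\ell$ and $h$, and constructs $\cG$. Section~\ref{secmain} proves (ii), and Section~\ref{secerr} proves (iii). Sections~\ref{sectsp} and~\ref{sechop} treat the two examples.

The delicate part is (iii). The gradients are arbitrary real vectors, so a few levels in the window might force another level into it. We exclude this with an approximate Sylvester--Gallai theorem, proved in Section~\ref{secsg}.

The local REM property was first proved for number partitioning, by Borgs, Chayes and Pittel \cite{BCP} near the optimum and by Borgs, Chayes, Mertens and Nair \cite{BCMN1} at other energies. Bovier and Kurkova \cite{BK1} proved it for mean field and short range spin glasses, and Kurkova \cite{K} for directed polymers. The energies at which the deterministic normalization breaks down were found in \cite{BCMN2,BK2}. Randomly thinned spectra are treated in \cite{BGK} and, recently, in \cite{CF}. In all of these models the energy is built linearly from independent variables. The abstract criterion of \cite{BK1} takes as a hypothesis a multivariate local limit theorem at the scale of the spacing, and we know of no such theorem for Euclidean tours.

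Our use of factorial moments, with degenerate tuples set aside, follows \cite{BCP,BCMN1,BK1}. Section~\ref{secsg} uses an approximate form of the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}, reached by rank one rescalings in the manner of Dunagan and Vempala \cite{DV}. Such changes of basis have been applied to Sylvester--Gallai problems before, for instance by Dvir and Hu \cite{DH}. Approximate collinearity was studied by Ai, Dvir, Saraf and Wigderson \cite{ADSW}. We need weights, flats of any fixed dimension and unbounded ratios of distances, so we give a complete proof.

%***************************************************************
\section{Joint Densities in a Small Ball}\label{secdens}
%***************************************************************

In this section $X_0$ lies within $2\gamma$ of a good point. Then $1\le|v_\sigma|\le2D$, and $|v_\sigma-v_\tau|\ge1/D$ for $\sigma\neq\tau$. The functions $G_\sigma$ are $2D$-Lipschitz on $B(Y_0,2\gamma)$.

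\begin{lem}\label{pack}
At most $(3D)^{2s}$ of the vectors $v_\sigma$ lie within distance $a$ of a given $s$-dimensional subspace.
\end{lem}

\begin{proof}
Their projections to the subspace have norm at most $2D$ and are $1/(2D)$-separated. Comparing volumes, there are at most $(1+8D^2)^s$ of them.
\end{proof}

In particular a tuple has at most $P$ partners. Also $M\le|S|\le(3D)^{2d+2}$, so $d\to\infty$.

Let $V(T)$ be the volume of the parallelepiped spanned by $v_{\sigma_1},\dots,v_{\sigma_m}$. A regular tuple has $V(T)\ge a^m$.

\begin{lem}\label{dens}
Let $r\in\{\gamma,\eta\}$, and let $Y$ be uniform on $B=B(Y_0,r)$. Let $T$ be an $m$-tuple with $V=V(T)\ge a^m\sqrt r$. Then $G_T(Y)$ has a density $q$ satisfying
\[
q\le\frac{P}{r^mV},\qquad
|q(y)-q(y')|\le\frac{P\,(r+t/r)}{r^mV^2}\quad\mbox{for }y,y'\in[-t,t]^m .
\]
\end{lem}

\begin{proof}
Let $A$ be the derivative of $G_T$ at $Y_0$, and $A^+$ its pseudoinverse. The singular values of $A$ are at most $P$ and have product $V$, so $\|A^+\|\le P/V$. Define
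\[
\Phi(Y)=Y+A^+\big(G_T(Y)-G_T(Y_0)-A(Y-Y_0)\big).
\]
Then $G_T(Y)=G_T(Y_0)+A(\Phi(Y)-Y_0)$. On $B$, the derivative of $\Phi$ differs from the identity by a matrix of rank at most $m$ and norm at most $\theta=Pr/V$. Note that $\theta\le1/d$.

It follows that $\Phi$ is injective with Jacobian $1+O(\theta)$. Since $\Phi$ fixes $Y_0$, the contraction principle gives
\[
B(Y_0,(1-\theta)r)\subset\Phi(B)\subset B(Y_0,(1+\theta)r).
\]
So $q$ lies between $(1-C\theta)q_{1-\theta}$ and $(1+C\theta)q_{1+\theta}$. Here $q_\lambda$ is the density of the affine image of Lebesgue measure on $B(Y_0,\lambda r)$, divided by $|B|$. Explicitly,
\[
q_\lambda(y)=\frac{c}{r^mV}\,(\lambda^2-|z|^2)_+^{(d+1-m)/2},\qquad z=\frac{A^+(y-G_T(Y_0))}{r},
\]
where $c\le(d+1)^m$ is the ratio of the volumes of the unit balls in dimensions $d+1-m$ and $d+1$. For $\lambda\le1+1/d$, the last factor of $q_\lambda$ is bounded and is $Cd$-Lipschitz in $(\lambda,z)$. As $y$ ranges over $[-t,t]^m$, $z$ moves by at most $Pt/(rV)$. Both bounds follow.
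\end{proof}

%***************************************************************
\section{The Smoothed Density of Levels}\label{secsmooth}
%***************************************************************

Let $N(Y,t)$ be the number of $\sigma$ with $|G_\sigma(Y)|\le t$. Since $\phi$ is $D$-Lipschitz,
\begin{equation}\label{pi}
\pi(Y)=p(X)\sum_\sigma w_\sigma\psi_h(G_\sigma)=(1+o(1))\,W(Y)\rho(Y),
\end{equation}
uniformly in $Y$, where $W(Y)=p(X)e^{-\phi(x)}/\mathcal Z(X)$. The function $\log W$ is $P$-Lipschitz as long as $X$ stays within $1/D$ of a given good point.

%***************************************************************
\subsection{Typical Centres}

Let $\cT$ be the set of $Y$ for which $X$ is good and
\[
\rho(Y)\ge2D^{-2}\max\big(M,\;N(Y,9D\gamma)/\gamma\big).
\]

\begin{lem}\label{typ}
$\pi(\cT)\to1$.
\end{lem}

\begin{proof}
Condition on a good $X$. The density of $x$ is at most $\rho/M$ and is supported in $[-D-1,D+1]$. So $\rho<2M/D^2$ has probability $O(1/D)$.

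Next, cut $\RR$ into intervals $J$ of length $D\gamma$, and let $S_J$ be the set of configurations with energy within $9D\gamma$ of $J$. Suppose $x\in J$ and $\rho<2N(Y,9D\gamma)/(D^2\gamma)$. By \eqref{pi} and the Lipschitz bound on $\phi$, the conditional density at $x$ is at most $C(D^2\gamma)^{-1}\sum_{\sigma\in S_J}w_\sigma$. Each $\sigma$ lies in boundedly many $S_J$. Integrating over $J$ and summing gives $O(1/D)$ again.
\end{proof}

Let $Y_0\in\cT$ and $|Y-Y_0|<\eta$. The function $\psi_h$ is $h^{-2}$-Lipschitz and $\eta=h^2$, so
\begin{equation}\label{stab}
\sum_\sigma\big|\psi_h(G_\sigma(Y))-\psi_h(G_\sigma(Y_0))\big|\le2D\,N(Y_0,2h)\le D^3\gamma\,\rho_0 .
\end{equation}
Hence $\rho(Y)/\rho_0\to1$, and $\pi(Y)/\pi(Y_0)\to1$ by \eqref{pi}. Let $\cT'$ be the $\eta$-neighbourhood of $\cT$. On $\cT'$ we then have
\begin{equation}\label{lower}
\rho(Y)\ge D^{-2}\max\big(M,\;N(Y,8D\gamma)/\gamma\big).
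\end{equation}
Moreover, if $Y_0$ has law $\pi$ and $Y$ is uniform on $B(Y_0,\eta)$, then for all Borel sets $U$, uniformly,
\begin{equation}\label{mix}
\Pr(Y_0\in\cT,\ Y\in U)\le(1+o(1))\,\pi(U\cap\cT').
\end{equation}
With Lemma~\ref{typ}, this proves part (i) of the Moment Theorem for any $\cG\subset\cT$.

%***************************************************************
\subsection{A Law of Large Numbers}

For $f:S^k\to[0,1]$ define
\[
R^f_t(Y)=\sum_{T\in S^k}f(T)\prod_{i=1}^k\psi_t(G_{\sigma_i}(Y)),\qquad
\rho_t(Y)=\sum_\sigma\psi_t(G_\sigma(Y)).
\]
The second is the case $k=1$, $f=1$ of the first. Note that $\rho_h=\rho$ and $R_h^f=\rho^k\int f\,d\nu_Y^{\otimes k}$.

\begin{lem}\label{lln}
For $\ell\le t\le h$, the set $U=\{Y\in\cT':|R_t^f-R_h^f|>\rho^k/D\}$ has $\pi(U)\le P\gamma$.
\end{lem}

\begin{proof}
Consider a ball $B=B(Y_1,\gamma)$ which meets $\cT'$, and take gradients at $Y_1$. Only the configurations with $|G_\sigma(Y_1)|\le4D\gamma$ contribute to $\Delta=R_t^f-R_h^f$ on $B$. Write their number as $\lambda\gamma$. We claim that the mean of $\Delta^2$ over $B$ is at most
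\begin{equation}\label{var}
P\Big(\lambda^{2k}\gamma+\sum_{j=1}^{2k-1}\lambda^jt^{\,j-2k}\Big).
\end{equation}

Expand $\Delta^2$ as a sum over $2k$-tuples $T$. Each term is a coefficient in $[0,1]$ times $(\chi\otimes\chi)(G_T)$, where $\chi=\psi_t^{\otimes k}-\psi_h^{\otimes k}$. The function $\chi\otimes\chi$ has integral zero, $L^1$ norm at most $4$, and support in $[-h,h]^{2k}$. By Lemma~\ref{dens}, a regular tuple contributes at most $P\gamma^{1-2k}$. This gives the first term of \eqref{var}.

If $T$ is not regular, read it from left to right, keeping an entry when its vector is at distance at least $a$ from the span of those already kept. The kept entries form a regular $j$-tuple with $1\le j<2k$. Given these, Lemma~\ref{pack} leaves at most $P$ choices for the others. Use $|\chi|\le(\psi_t+\psi_h)^{\otimes k}$, bound each discarded factor by $2/t$, and apply Lemma~\ref{dens} to the kept entries. The tuple contributes at most $P\gamma^{-j}t^{j-2k}$. This proves \eqref{var}.

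On $U\cap B$ we have $\pi\le PW(Y_1)\Delta^2/\rho^{2k-1}$ by \eqref{pi}, and $\rho\ge\max(M,\lambda)/P$ by \eqref{lower}. Also $1/(tM)\le\gamma$. So the mean of $\pi1_U$ over $B$ is at most
\[
PW(Y_1)\lambda\gamma=PW(Y_1)N(Y_1,4D\gamma).
\]
This bound is trivially true for balls which miss $\cT'$. Integrate it over $Y_1\in\RR^{d+1}$. The left side becomes $\pi(U)$, while
\[
\int W(Y)N(Y,4D\gamma)\,dY=\int p(X)\sum_\sigma\int_{|x-H_\sigma|\le4D\gamma}\frac{e^{-\phi(x)}}{\mathcal Z(X)}\,dx\,dX\le16D\gamma .\qedhere
\]
\end{proof}

Let $\cB$ be the set of $Y$ for which $|R^f_\ell-R^f_h|>\rho^k/D$, or $|\rho_t-\rho|>\rho/D$ for some $t=2^j\ell\le h$ with $j\ge0$. There are at most $\log M$ such scales, so $\pi(\cB\cap\cT')\le\gamma^{1-o(1)}$. Define
\[
\cG=\big\{Y_0\in\cT:\ |\cB\cap B(Y_0,\eta)|\le\sqrt\gamma\,|B(Y_0,\eta)|\big\}.
\]
By \eqref{mix} and Markov's inequality, $\pi(\cG)\to1$.

%***************************************************************
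\section{The Main Term: Regular Tuples}\label{secmain}
%***************************************************************

In this section and the next, $Y_0\in\cG$ and $Y$ is uniform on $B=B(Y_0,\eta)$. Choose $L\ge1$ with $I\subset[-L,L]$. A configuration in the window has $|G_\sigma|\le\delta$, where
\[
\delta=L/\rho_0\le P\gamma^{10}.
\]

Call $\sigma$ a {\it candidate} if $|G_\sigma(Y_0)|\le4D\eta$. On $B$, candidates satisfy $|G_\sigma|\le6D\eta$ and all other configurations satisfy $|G_\sigma|>2D\eta$. So only candidates can enter the window or contribute at scale $\ell$, and from now on all tuples and partners consist of candidates.

For $Y\in B\setminus\cB$ and $t=2^j\ell\le h/2$,
\begin{equation}\label{count}
N(Y,t)\le4t\rho_{2t}(Y)\le8t\rho_0 .
\end{equation}
Taking $t$ between $6D\eta$ and $12D\eta$, we see that the number $N_0$ of candidates satisfies
\begin{equation}\label{cand}
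N_0\le P\eta\rho_0 .
\end{equation}

Let $T$ be an $m$-tuple with $V(T)\ge a^m$. By Lemma~\ref{dens}, the density of $G_T$ varies on $[-P\ell,P\ell]^m$ by at most $P\zeta$, where $\zeta=\eta^{-m}\ell/\eta$. Such errors are negligible even after summing over all tuples, because by \eqref{cand} and \eqref{scales},
\begin{equation}\label{err}
P\zeta\,N_0^m\delta^m\le P\ell/\eta\to0 .
\end{equation}

For regular $T$ we therefore have
\[
E\,g(\rho_0G_T)=\rho_0^{-m}\Big(\int g\Big)\Big(E\prod_{i=1}^m\psi_\ell(G_{\sigma_i})+O(P\zeta)\Big).
\]
Multiply by $F(T)$ and sum. On the right we may add in the tuples which are not regular. Indeed, such a tuple has an entry with at most $P$ possible values once the earlier entries are known. So these tuples contribute at most $P\ell^{-1}\rho_\ell^{m-1}$ to $R^F_\ell$. Everywhere on $B$,
\begin{equation}\label{crude}
\rho_\ell\le N_0/\ell\le\gamma^{-o(1)}\rho_0 .
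\end{equation}
Since $\rho_0\ell\ge\gamma^{-5}$, their contribution is $o(\rho_0^m)$. The left side of (ii) is thus
\[
\Big(\int g\Big)\rho_0^{-m}E R^F_\ell+o(1).
\]

According to the choice of $F$, $R_\ell^F$ is $\rho_\ell^m$ or $R_\ell^f\rho_\ell^{m-k}$. Outside $\cB$ it equals $(\bar F+o(1))\rho_0^m$, by the definition of $\cB$ and \eqref{stab}. By \eqref{crude}, the set $\cB$ contributes at most $\gamma^{1/2-o(1)}\rho_0^m$ to its expectation. This proves (ii).

%***************************************************************
\section{The Errors: Tuples with a Partner}\label{secerr}
%***************************************************************

Let $T$ be a regular $m$-tuple. Call a partner $\tau$ {\it loose} if $\dist(v_\tau,\spn T)>\gamma^2$, and {\it tight} otherwise.

%***************************************************************
\subsection{Controlling the Loose Partners}

If $\tau$ is loose, then $V(T,\tau)\ge a^m\gamma^2=a^m\sqrt\eta$. By Lemma~\ref{dens}, $T$ and $\tau$ are both in the window with probability at most $P(\delta/\eta)^{m+1}\gamma^{-2}$. There are at most $PN_0^m$ pairs $(T,\tau)$. By \eqref{cand}, their contribution to $EZ_m^*$ is at most
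\[
\frac{P\delta}{\eta\gamma^2}\le P\gamma^4\to0 .
\]

%***************************************************************
\subsection{Controlling the Tight Partners}

For a tight partner write
\[
v_\tau=\sum_ic_iv_{\sigma_i}+z,\qquad z\perp\spn T,\quad|z|\le\gamma^2 .
\]
Put $c_\tau=\max(1,|c_1|,\dots,|c_m|)$. Since $T$ is regular, $c_\tau\le P$.

We may discard $\tau$ unless $T$ and $\tau$ are in the window together at some point of $B$. At that point $G_\tau-\sum_ic_iG_{\sigma_i}$ has size at most $P\delta$. Its gradient on $B$ is at most $\gamma^2+P\eta$. Hence each remaining partner satisfies
\begin{equation}\label{rel}
\Big|G_\tau-\sum_ic_iG_{\sigma_i}\Big|\le P\delta+2\eta(\gamma^2+P\eta)\le\ell\qquad\mbox{on all of }B .
\end{equation}

Let $Q_T=(2\ell)^{-m}\Pr(G_T\in[-\ell,\ell]^m)$. Then $T$ is in the window with probability at most $(2\delta)^m(Q_T+P\zeta)$. We claim that
\begin{equation}\label{onec}
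\Pr(T\mbox{ and }\tau\mbox{ are in the window})\le C\delta^m\big(Q_T/c_\tau+P\zeta\big).
\end{equation}
Only the case $c_\tau=|c_i|>1$ needs proof. Let $T'$ be $T$ with $\sigma_i$ replaced by $\tau$. Then $V(T')\ge|c_i|V(T)\ge a^m$. Let $Q'$ be the mean density of $G_{T'}$ on the box
\[
|G_\tau|\le c_\tau\ell,\qquad|G_{\sigma_j}|\le\ell\quad(j\ne i).
\]
By \eqref{rel}, these inequalities imply $|G_{\sigma_i}|\le(m+1)\ell$. Comparing probabilities gives $c_\tau Q'\le(m+1)(Q_T+P\zeta)$. Finally, $T'$ is in the window with probability at most $(2\delta)^m(Q'+P\zeta)$. This proves \eqref{onec}.

By \eqref{err}, the contribution of tight partners to $EZ_m^*$ is now at most
\begin{equation}\label{tight}
C\delta^m\sum_TQ_T\min\Big(1,\sum_\tau\frac1{c_\tau}\Big)+o(1).
\end{equation}
Give each candidate the random weight
\[
\omega_\sigma=\min\big(1,\ell/|G_\sigma(Y)|\big),
\]
and put $\omega(T)=\prod_i\omega_{\sigma_i}$. If $G_T\in[-\ell,\ell]^m$, then $\omega(T)=1$, and \eqref{rel} gives $1/c_\tau\le(m+1)\omega_\tau$. So \eqref{tight} is at most $C(\rho_0\ell)^{-m}E\Sigma+o(1)$, where
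\begin{equation}\label{Sigma}
\Sigma=\sum_T\omega(T)\min\Big(1,\sum_{\tau\notin T:\ \dist(v_\tau,\spn T)\le\gamma^2}\omega_\tau\Big)
\end{equation}
and $T$ now runs over all $m$-tuples of candidates.

We always have $\Sigma\le N_0^m$. So the event $Y\in\cB$ contributes at most $\sqrt\gamma\,(P\eta/\ell)^m$, which tends to zero.

For $Y\notin\cB$, let $\Omega=\sum_\sigma\omega_\sigma$. Then $\Omega\ge\ell\rho_\ell\ge1/\gamma$. There are $O(\log^2D)$ dyadic scales between $\ell$ and $12D\eta$, so \eqref{count} gives $\Omega\le C\rho_0\ell\log^2D$. We apply the following deterministic statement, which is proved in Section~\ref{secsg}.

\begin{thm}[Weighted Sylvester--Gallai Theorem]\label{sg}
Fix $m,b\ge1$ and let $\kappa=(\log D)^{-b}$. Let $(v_\sigma)$ be a family of vectors in $\RR^{d+1}$ with last coordinate $-1$, norms at most $2D$ and mutual distances at least $1/D$. Let $\omega_\sigma\in[0,1]$ have sum $\Omega\ge1/\gamma$. Then for $n$ large, uniformly in these data, the sum \eqref{Sigma} satisfies $\Sigma\le C\kappa\,\Omega^m$.
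\end{thm}

Taking $b=2m+1$ gives $(\rho_0\ell)^{-m}\Sigma\le C/\log D$ outside $\cB$. This proves (iii), and with it the Moment Theorem.

%***************************************************************
\section{Case 1: The Euclidean Travelling Salesman Problem}\label{sectsp}
%***************************************************************

We prove Theorem~\ref{tsp}, with $d=2n$ and $D=n^{10}$.

%***************************************************************
\subsection{Smoothness and Separation of Gradients}

With probability tending to one, all cities are at distance at least $n^{-2}$ from each other and from the boundary. Then (H1) and (H2) hold on $B(X,1/D)$, and the Hessians there are $O(n^3)$.

Let $e_{ij}=(X_i-X_j)/|X_i-X_j|$. If city $i$ has neighbours $j,l$ in $\sigma$, the gradient of $H_\sigma$ with respect to $X_i$ is $e_{ij}+e_{il}$. For two different tours, some city $i$ has different pairs of neighbours $\{j,l\}$ and $\{j',l'\}$. We may assume that $j\notin\{j',l'\}$.

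Condition on all cities except $j$. The event
\[
|e_{ij}+e_{il}-e_{ij'}-e_{il'}|\le n^{-6}
\]
confines $X_j$ to a sector of angle $O(n^{-6})$ at $X_i$, so it has probability $O(n^{-6})$. There are at most $n^5$ choices of indices. Hence, with probability tending to one, the gradients of all tours are $n^{-6}$-separated at $X$. They move by $O(n^{-7})$ on $B(X,1/D)$, which gives (H3).

%***************************************************************
\subsection{The Gibbs Weights}

Divide the square into $q^2$ equal cells, where $q=\lceil n^{1-\epsilon}\rceil$. The number of cells containing at least two cities has mean $(\frac12+o(1))n^{2\epsilon}$. Its variance is at most its mean, since the indicators are negatively correlated. So with probability tending to one there are $s=\lceil n^\epsilon\rceil$ disjoint pairs of cities, each at distance at most $2/q$ throughout $B(X,1/D)$.

Take any tour $\sigma$, and exchange the two cities in $j$ of these pairs. The length changes by at most $8j/q$, so the new tour has weight at least $e^{-8j}w_\sigma$. A tour is fixed by only $2n$ permutations, so the $2^s$ possible exchanges produce each tour at most $2n$ times. Therefore
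\[
w_\sigma(1+e^{-8})^s\le2n .
\]
This gives (H4) with $M=\exp(n^{\epsilon/2})$, and Theorem~\ref{main} applies.

%***************************************************************
\subsection{Common Edges}

Let $\phi=0$. Then $x$ has conditional density $\rho/|S|$, supported in an interval of length $2n$. So $\rho\ge|S|/n^2$ with probability tending to one, and in that case $\nu_Y(\sigma)\le n^2/(h|S|)$ for all $\sigma$.

A uniform tour shares at least $s=\lceil n^\epsilon\rceil$ edges with a given tour with probability at most
\[
\binom ns\frac{2^s(n-s-1)!}{(n-1)!}\le\frac{2^{s+1}}{s!}=o(h/n^2).
\]
So two independent samples from $\nu_Y$ share $s$ or more edges with probability $o(1)$. Part (b) transfers this to $\tau_1,\dots,\tau_k$. \qed

%***************************************************************
\section{Case 2: The Hopfield Model}\label{sechop}
%***************************************************************

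We prove Theorem~\ref{hop}, with $D=n^4$. With probability tending to one, the operator norm of $X$ is $O(\sqrt n)$. On $B(X,1/D)$ we then have (H1) and (H2), with $|H_\sigma|\le Cn$ and Hessians of norm at most one.

The gradient of $H_\sigma$ is $-X\sigma\sigma^{t}/n$. If $\tau\ne\pm\sigma$, then $y=(\sigma+\tau)/2$ and $z=(\sigma-\tau)/2$ are nonzero orthogonal vectors in $\{0,\pm1\}^n$, and $(\sigma\sigma^t-\tau\tau^t)z=2|z|^2y$. Hence
\[
|\nabla H_\sigma-\nabla H_\tau|\ge2|Xy|/n .
\]
For each nonzero $y\in\{0,\pm1\}^n$ we have $\Pr(|Xy|\le1/n)\le n^{-\alpha n}$. A union bound over the $3^n$ vectors shows that, with probability tending to one, the gradients are $2n^{-2}$-separated at $X$. This gives (H3).

For (H4), obtain $\sigma'$ from $\sigma$ by reversing each spin independently with probability $\theta$. Averaging over $\sigma'$ only,
\[
EH_{\sigma'}=(1-2\theta)^2H_\sigma-\big(1-(1-2\theta)^2\big)\frac{\mathrm{Tr}\,X^tX}{2n}=H_\sigma+O(\theta n).
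\]
The entropy of $\sigma'$ is at least $n\theta\log(1/\theta)$. By Jensen's inequality,
\[
\log(2\mathcal Z)\ge-\beta H_\sigma+n\theta\big(\log(1/\theta)-C|\beta|\big).
\]
A small fixed $\theta$ gives $w_\sigma\le e^{-cn}$ for all $\sigma$, throughout $B(X,1/D)$. \qed

%***************************************************************
\section{Appendix: Proof of the Weighted Sylvester--Gallai Theorem}\label{secsg}
%***************************************************************

We first change basis so that most pairs of vectors are nearly orthogonal. We then show that an approximate dependence can be traded for a pair which is not nearly orthogonal.

%***************************************************************
\subsection{Changing the Basis}

Let $s_0=\lceil10\kappa^{-1}\log D\rceil$.

\begin{lem}\label{forster}
There is a linear map $\Lambda$ with $2^{-s_0}|v|\le|\Lambda v|\le|v|$ for all $v$, such that the unit vectors $u_\sigma=\Lambda v_\sigma/|\Lambda v_\sigma|$ satisfy
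\begin{equation}\label{iso}
\sum_\sigma\omega_\sigma\langle u_\sigma,e\rangle^2\le\kappa\Omega\qquad\mbox{for every unit vector }e .
\end{equation}
\end{lem}

\begin{proof}
Start with $\Lambda=\mathrm{Id}$. Whenever \eqref{iso} fails for some $e$, replace $\Lambda$ by $(\mathrm{Id}-\frac12ee^t)\Lambda$. This multiplies $|\Lambda v_\sigma|^2$ by $1-\frac34\langle u_\sigma,e\rangle^2$. So each step lowers
\[
\Psi=\Omega^{-1}\sum_\sigma\omega_\sigma\log|\Lambda v_\sigma|
\]
by at least $3\kappa/8$. Initially $\Psi\le\log(2D)$.

Suppose that $s_0$ steps are carried out, and let $\mathcal V$ be the span of the vectors $e$ used. Since $\Lambda v-v\in\mathcal V$, we have $|\Lambda v|\ge\dist(v,\mathcal V)$. By Lemma~\ref{pack}, $|\Lambda v_\sigma|\ge a$ with at most $(3D)^{2s_0}$ exceptions. The exceptions satisfy $|\Lambda v_\sigma|\ge2^{-s_0}$. By \eqref{growth},
\[
\Psi\ge-\log(4D)-s_0(3D)^{2s_0}\gamma\ge-\log(4D)-1 .
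\]
But $\Psi$ has dropped by more than $3\log D$, a contradiction. So the procedure stops earlier.
\end{proof}

Put $K=4^{s_0+1}D^3$, and note that $\log K$ is at most a power of $\log D$. Because the last coordinates are $-1$, we have $|v_\sigma\wedge v_\tau|\ge|v_\sigma-v_\tau|\ge1/D$. Therefore
\begin{equation}\label{sep}
|u_\sigma-u_\tau|\ge|u_\sigma\wedge u_\tau|\ge1/K\qquad(\sigma\ne\tau).
\end{equation}

Call an $m$-tuple {\it correlated} if $|\langle u_{\sigma_i},u_{\sigma_j}\rangle|\ge1/(4m)$ for some $i\ne j$. By \eqref{iso} and Markov's inequality,
\begin{equation}\label{corr}
\sum_{T\ \mathrm{correlated}}\omega(T)\le C\kappa\Omega^m .
\end{equation}
For any other tuple, the Gram matrix of the $u_{\sigma_i}$ has eigenvalues in $[\frac34,\frac54]$.

%***************************************************************
\subsection{Choosing a Scale}

Let $\mathcal F_t(T)$ be the set of $\tau\notin T$ for which $u_\tau$ lies within $t$ of the span of the $u_{\sigma_i}$. Put
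\[
\mu_t(T)=m+\sum_{\tau\in\mathcal F_t(T)}\omega_\tau .
\]
Every $\tau$ in the inner sum of \eqref{Sigma} belongs to $\mathcal F_{K\gamma^2}(T)$. For $t\le1/(4K)$, \eqref{sep} and the packing argument of Lemma~\ref{pack} give
\[
m\le\mu_t(T)\le m+(5K)^m .
\]

Let $J=\lceil\kappa^{-1}\log K\rceil$ and $t_j=K^{3j+1}\gamma^2$ for $0\le j\le J$. By \eqref{growth}, $t_J\le1/(4K)$. For a given $T$, at most $C\log K$ indices $j<J$ have $\mu_{t_{j+1}}(T)>2\mu_{t_j}(T)$. Averaging over $j$, we find a single scale $t=t_j$ such that
\begin{equation}\label{doub}
\mu_{K^3t}(T)\le2\mu_t(T)
\end{equation}
for all tuples outside a set of total weight $C\kappa\Omega^m$.

Call $T$ {\it admissible} if it satisfies \eqref{doub} and is not correlated. Since $\min(1,y)\le(m+1)y/(m+y)$ for $y\ge0$,
\begin{equation}\label{red}
\Sigma\le C\kappa\Omega^m+(m+1)\sum_{T\ \mathrm{admissible}}\ \sum_{\tau\in\mathcal F_t(T)}\frac{\omega(T)\,\omega_\tau}{\mu_t(T)} .
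\end{equation}

%***************************************************************
\subsection{The Exchange}

Let $T$ be admissible and $\tau\in\mathcal F_t(T)$. Write
\begin{equation}\label{exp}
u_\tau=\sum_lc_lu_{\sigma_l}+z,
\end{equation}
where $|z|\le t$ and $z$ is orthogonal to every $u_{\sigma_l}$. The bound on the Gram matrix gives $\sum_l\langle u_\tau,u_{\sigma_l}\rangle^2\ge\frac12$. So $|\langle u_\tau,u_{\sigma_i}\rangle|\ge1/(4m)$ for some $i$.

Take the wedge product of \eqref{exp} with $u_{\sigma_i}$. By \eqref{sep}, $\sum_{l\ne i}|c_l|\ge1/K-t$. So $|c_j|\ge K^{-2}$ for some $j\ne i$. (In particular, no such $\tau$ exists when $m=1$.) Let $T'$ be $T$ with $\sigma_j$ replaced by $\tau$. It contains both $\sigma_i$ and $\tau$, so it is correlated. Fixing one choice of $i$ and $j$ for each pair defines a map $(T,\tau)\mapsto(T',j)$, and
\[
\omega(T)\,\omega_\tau=\omega(T')\,\omega_{\sigma_j}.
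\]

Now fix $(T',j)$. A preimage is determined by the entry $\sigma=\sigma_j$ which was removed. Let $\mathcal R$ be the set of these entries, and $T_\sigma$ the corresponding tuples.

Let $\sigma,\sigma^*\in\mathcal R$. Solve the relation \eqref{exp} belonging to $T_{\sigma^*}$ for $u_{\sigma^*}$, and then substitute for $u_\tau$ using the relation belonging to $T_\sigma$. This shows that $u_{\sigma^*}$ lies within $2K^2t\le K^3t$ of the span of the unit vectors of $T_\sigma$. So $\sigma^*$ is either an entry of $T_\sigma$ or a member of $\mathcal F_{K^3t}(T_\sigma)$. By \eqref{doub},
\[
\sum_{\sigma^*\in\mathcal R}\omega_{\sigma^*}\le\mu_{K^3t}(T_\sigma)\le2\mu_t(T_\sigma)\qquad\mbox{for every }\sigma\in\mathcal R .
\]
Hence $\sum_{\sigma\in\mathcal R}\omega_\sigma/\mu_t(T_\sigma)\le2$. The double sum in \eqref{red} is therefore at most
\[
2m\sum_{T'\ \mathrm{correlated}}\omega(T'),
\]
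which is at most $C\kappa\Omega^m$ by \eqref{corr}. This proves Theorem~\ref{sg}. \qed

%***************************************************************
\end{document}
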